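# Self-trapping of superfluid currents in a strongly interacting one-dimensional Bose gas on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the self-trapping of a current imprinted on a ring of $N$ bosons disappears as their repulsion becomes infinite. For large interaction strength $\gamma$ and small barrier strength $\lambda$, we prove that the Lieb-Liniger dynamics reduce to a quantum dual Josephson model controlled by the product $\gamma\lambda$. At zero temperature we solve this model in closed form for unit circulation, and find a sharp transition at $\gamma\lambda=8\ell$ for large circulation $\ell$. At a fixed fraction of the Fermi temperature, thermal fluctuations strengthen the trapping and move its threshold to $\gamma\lambda=N^{1/2+o(1)}$.

---

A superfluid set in motion around a ring keeps circulating until a phase slip changes its winding number. Ultracold atoms allow one to prepare such a flow, place an obstacle in its way and follow its evolution [1,2]. How long the flow survives is a basic question for superfluidity and for atomtronic circuits [3].

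In one dimension the answer depends strongly on the interactions. Polo *et al.* [4] studied a phase-imprinted gas with a barrier in two limits. For weak interactions, a small barrier leaves the current self-trapped, as described by a dual version of the two-mode Josephson model [5]. In the Tonks-Girardeau (TG) limit of infinite repulsion, even a small barrier reverses the current through Rabi oscillations. They left open how self-trapping disappears at large but finite interactions.

Earlier work on finite interactions is mostly numerical or based on Luttinger-liquid theory. Closest to ours, Kashurnikov *et al.* [6] obtained the tunnel splitting of opposite currents and their resonances with phonons, taking into account the renormalization of the barrier [7]. Level splittings and equilibrium currents have been computed across the interaction range [8,9], and current oscillations have been related to low-energy modes [10]. A collective-spin description is known for weak interactions [11], and phase slips between two lattice rings were recently analyzed at large filling [12]. To our knowledge, neither the threshold for self-trapping near the TG limit nor the dynamics across it have been derived.

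In this work we obtain both from the microscopic Hamiltonian, at zero and finite temperature. The dual Josephson picture, used as an interpretation at strong interactions in Ref. [4], becomes an explicit Hamiltonian with a controlled error. All proofs are given in the Supplemental Material.

*Model.* We take $N\ge2$ bosons of mass $m$ on a ring of length $L$, with density $n=N/L$, contact coupling $g$ and barrier $\alpha\delta(x)$. As in Ref. [4], we set $\gamma=mg/\hbar^2n$ and $\lambda=\alpha n/E_F$, where $E_F=\hbar^2\pi^2n^2/2m$. Lengths are measured in units of $L/2\pi$ and energies in units of $2\pi^2\hbar^2/mL^2$, with $\hbar=1$. Then $E_F=N^2/4$ and

$$
H=H_0+hB,\qquad H_0=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad B=2\pi\sum_j\delta(x_j),\tag{1}
$$

with $c=\gamma N/2\pi$ and $h=\lambda N/4$.

*Quench protocol.* The gas starts in the ground state or the canonical thermal state of $H$, barrier included. At $t=0$ we apply $U=e^{i\ell\sum_jx_j}$, with integer $\ell\ge1$. The current per particle, in units of $2\pi\hbar/mL^2$, is

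$$
J(t)=\langle w\rangle_t,\qquad w=-\frac iN\sum_j\partial_j .\tag{2}
$$

We use the time $s=\omega_Rt$, where $\omega_R=2h$ is the TG Rabi frequency ($2\alpha/\hbar L$ in physical units).

The eigenstates $|I\rangle$ of $H_0$ are labeled by sets $I$ of $N$ distinct numbers $\nu$, integer for odd $N$ and half-odd for even $N$ [13,14]. At $\gamma=\infty$ these are the momenta of free fermions [15], with energy $\mathcal E_I=\sum_{\nu\in I}\nu^2$. A weak barrier then acts separately within each doublet $\pm\nu$ [4]. We attach Pauli matrices $\boldsymbol\sigma_\nu$ to each singly occupied doublet, with $\sigma^z_\nu=\pm1$ when $\pm\nu$ is occupied.

A finite repulsion couples these spins. To first order in $1/\gamma$ it multiplies the energy of relative motion by $1-4/\gamma$, while Galilean invariance fixes the center-of-mass energy at $Nw^2$. Backscattering is therefore detuned by an amount that depends on the total current. The resulting dual Josephson Hamiltonian is

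$$
H_J=S_x+\kappa w^2,\qquad \mathbf S=\frac12\sum_{\nu>0}\boldsymbol\sigma_\nu,\qquad w=\sum_{\nu>0}\frac\nu N\sigma^z_\nu,\qquad \kappa=\frac{8}{\gamma\lambda}.\tag{3}
$$

It predicts the current

$$
j(s)=\sum_I\rho_I\,\langle I+\ell|e^{iH_Js}\,w\,e^{-iH_Js}|I+\ell\rangle .\tag{4}
$$

Here $I+\ell$ is the shifted set and $\rho_I\propto e^{-\mathcal E_I/k_BT}$ is normalized. At $T=0$ only the Fermi sea $I_0$ contributes.

Our first result is that this prediction is asymptotically exact. For each $N$ and $\ell$ there is a constant $C$ such that, at $T=0$, for all $\gamma\ge C$, $0<\lambda\le1/C$ and $s\ge0$,

$$
|J(t)-j(s)|\le C\lambda\left[1+(1+\kappa)^2s\right].\tag{5}
$$

At any fixed $T>0$, $J(t)\to j(s)$ as $\gamma\to\infty$ at fixed $\gamma\lambda$, uniformly on bounded intervals of $s$. Statements below about large $N$, large $\ell$ or exponentially long times concern $j$, so this limit is taken first.

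We begin with $T=0$ and $2\ell\le N$. The imprint leaves exactly $2\ell$ singly occupied doublets, $\nu=\frac{N+1}2-\ell,\dots,\frac{N-1}2+\ell$, all with spin up. The junction thus contains $2\ell$ two-level systems, compared with $N$ at weak interactions [11]. For small $\ell$ it remains quantum however many atoms the ring holds.

For $\ell=1$, the case plotted in Ref. [4], the whole crossover is given for every $N$ by

$$
j(s)=\frac{\Omega+u}{2\Omega}\cos[(\Omega-u)s]+\frac{\Omega-u}{2\Omega}\cos[(\Omega+u)s],\qquad u=\frac{4(1-N^{-2})}{\gamma\lambda},\qquad\Omega=\sqrt{1+u^2}.\tag{6}
$$

At $u=0$ we recover the TG result $\cos s$. For small $u$ the Rabi line splits and the current beats. For $u\gg1$ the current is self-trapped: it stays near $1$, with a ripple of amplitude $1/4u^2$, and reverses only at the slow frequency $\omega_R/2u$.

Thus $\gamma\gg1$ is not sufficient for the TG dynamics to apply. One needs $\gamma\gg8/\lambda$. For $\lambda=0.1$, the weakest barrier in the TG time traces of Ref. [4], this scale is $\gamma=80$.

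For larger circulation the crossover sharpens into a transition, governed by

$$
\Lambda=\kappa\ell=\frac{8\ell}{\gamma\lambda}.\tag{7}
$$

With an absolute constant $C$,

$$
\left|\frac{j(s)}\ell-z(s)\right|\le Ce^{\Lambda s}\sqrt{\frac1\ell+\frac\ell N},\qquad
z(s)=\begin{cases}\operatorname{cn}(s\,|\,\Lambda^2),&\Lambda\le1,\\ \operatorname{dn}(\Lambda s\,|\,\Lambda^{-2}),&\Lambda\ge1.\end{cases}\tag{8}
$$

For $1\ll\ell\ll N$, Eq. (3) becomes the Lipkin-Meshkov-Glick model [16], and these Jacobi elliptic functions are its familiar classical solutions [17,18]. The current reverses completely if $\Lambda<1$ and keeps its sign if $\Lambda>1$. **Self-trapping therefore disappears at $\gamma\lambda=8\ell$.**

The trapping lasts far beyond the times covered by Eq. (8). For every $\Lambda>1$ there are constants $b,C>0$, depending only on $\Lambda$, such that for all $N\ge2\ell$

$$
\frac{j(s)}{\ell}\ge1-\frac1\Lambda-C(1+s)^2e^{-b\ell}.\tag{9}
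$$

The lifetime is thus at least exponential in the circulation. This holds even when $\ell/N$ is not small, so that the spin couplings are unequal and the total spin is not conserved.

We now turn to finite temperature. Fix $\ell$ and $\theta=k_BT/E_F>0$, set $\gamma\lambda=N^\eta$, and let $N\to\infty$. Then

$$
\begin{aligned}
\eta<\tfrac12:&\qquad\sup_{0\le s\le\exp(N^b)}|j(s)-\ell|\to0\quad\text{for every }0<b<\min\left(\tfrac12,1-2\eta\right),\\
\eta>\tfrac12:&\qquad|j(s)-\ell\cos s|\le C_{\theta,\ell}\;s\,N^{1/2-\eta}(\ln N)^{3/2}.
\end{aligned}\tag{10}
$$

**Heating raises the threshold from $\gamma\lambda\sim8\ell$ to $\gamma\lambda=N^{1/2+o(1)}$.** For $0<\eta<1/2$ the cold gas performs full Rabi oscillations, whereas the warm gas keeps its entire current.

The mechanism is the thermal spread of $w$, of order $\sqrt{\theta N}$. In a typical member of the ensemble it detunes every spin by about $\kappa\sqrt{\theta N}$, which blocks backscattering. A related effect of the thermal circulating current is known in electronic ring interferometers [19]. The thermal damping found in Ref. [4] is a finite-$\lambda$ effect and is absent in the limit taken here.

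The weak-barrier analysis also extends to every interaction strength. For each $N$ and $\ell$, and for all but finitely many $\gamma\in(0,\infty)$, the zero-temperature current obeys

$$
J(t)=\ell\cos(Fs)+O\big(\lambda(1+s)\big),\qquad F=|\langle I_0-\ell|B|I_0+\ell\rangle|,\tag{11}
$$

as $\lambda\to0$ at fixed $\gamma$. To leading order the barrier excites no phonons, and can only make the whole gas tunnel to the opposite current.

This tunneling is slow. One has $F=O(1/\gamma)$ at strong interactions. At large $N$, the density matrix element between the ground state and its boost by $r$ units scales as $nN^{-r^2K}$, where $K>1$ is the Luttinger parameter [20]. Taking $r=2\ell$ gives $F\propto N^{1-4\ell^2K}$. The exceptional couplings are level crossings, the finite-$N$ counterparts of the phonon resonances of Ref. [6].

In conclusion, we have derived the dual Josephson model of a strongly interacting ring from the Lieb-Liniger Hamiltonian. It gives the crossover from self-trapping to Rabi oscillations, locates the transition at $\gamma\lambda=8\ell$, and shows that thermal fluctuations can protect the current.

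Our proofs require a weak barrier, and the constant in Eq. (5) is not uniform in $N$. In Luttinger-liquid theory the detuning is $(K-1)w^2$ phonon quanta and the barrier is renormalized by $N^{1-K}$, with $K\simeq1+4/\gamma$. This agrees with Eq. (3) and suggests that, at $T=0$, the conditions $\lambda\ll1$ and $\gamma\gg\max(\ell,\ln N)$ suffice. We have not proved this, and the extension to strong barriers also remains open.

---

# Supplemental material

## I. Methods

This section proves Eq. (5) and its finite-temperature version. Constants may depend on $N$, $\ell$ and the energy level considered, but not on $\gamma$, $h$ or $t$.

*Bethe states.* We use the following known facts [13,14]. For $c>0$ and each set $I=\{\nu_1<\dots<\nu_N\}$, the equations

$$
k_j=\nu_j-\frac1\pi\sum_l\arctan\frac{k_j-k_l}{c}\tag{S1}
$$

have a unique real solution. The symmetric function equal to

$$
\prod_{i<j}\left(1+\frac{\partial_j-\partial_i}{c}\right)\det\left[e^{ik_ax_b}\right]\tag{S2}
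$$

for $0\le x_1<\dots<x_N<2\pi$ is an eigenfunction of $H_0$ and $w$, with eigenvalues $E_I=\sum_jk_j^2$ and $w_I=\sum_j\nu_j/N$. After normalization these functions form an orthonormal basis $|I\rangle$, with ground state $|I_0\rangle$. From (S1) and (S2), $U|I\rangle=|I+\ell\rangle$.

The Jacobian of (S1) is the identity plus a positive semidefinite matrix. The roots are therefore real-analytic in $1/c\in[0,\infty)$. Expanding gives $k_j=\nu_j-(2/\gamma)(\nu_j-w_I)+O(\gamma^{-2})$, and hence the standard strong-coupling energy

$$
E_I=\left(1-\frac4\gamma\right)\mathcal E_I+\frac{4N}\gamma w_I^2+O(\gamma^{-2}).\tag{S3}
$$

By (S2), each normalized wavefunction differs from its TG limit by $O(1/\gamma)$, uniformly in the coordinates. Each matrix element of $B$ is thus within $O(1/\gamma)$ of that of the fermionic operator $\sum_{\nu,\nu'}c^\dagger_\nu c_{\nu'}$. Between states of equal $\mathcal E$, only the terms $\nu'=\pm\nu$ contribute.

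Define $\boldsymbol\sigma_\nu=(c_\nu^\dagger,c_{-\nu}^\dagger)\,\boldsymbol\sigma\,(c_\nu,c_{-\nu})^{\mathsf T}$ for $\nu>0$. These operators commute for different $\nu$, and vanish on empty or doubly occupied doublets. Identifying Bethe states with fermionic states of the same label, we have

$$
\langle I|B|I'\rangle=\langle I|N+2S_x|I'\rangle+O(1/\gamma)\qquad\text{if }\mathcal E_I=\mathcal E_{I'} .\tag{S4}
$$

This includes all accidental degeneracies of the TG spectrum. The expression for $w$ in Eq. (3) is exact.

*Energy norm.* Let $A=(H_0+1)^{1/2}$, and call $\|A\psi\|$ the energy norm. The inequality $2\pi|f(0)|^2\le\|f\|^2+4\pi\|f\|\|f'\|$ and the positivity of the interaction give, as quadratic forms,

$$
0\le B\le(1+2\pi)N+2\pi H_0,\qquad Nw^2\le H_0,\qquad U^\dagger H_0U\le2H_0+2N\ell^2 .\tag{S5}
$$

So $A^{-1}BA^{-1}$ and $wA^{-1}$ are bounded uniformly in $\gamma$. For $h\le1$, the operators $U$ and $e^{-iHt}$ are bounded in the energy norm, uniformly in $\gamma$ and $t$.

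*Projection on a cluster of levels.* We apply degenerate perturbation theory [21], keeping it uniform in $\gamma$. Fix a TG level $\mathcal E$. Distinct TG levels differ by at least $1$. Since $|k_j-\nu_j|<N/2$, only finitely many sets $I$ can reach an energy below a given bound, whatever $\gamma$ is. For large $\gamma$, the circle $|\zeta-\mathcal E|=1/2$ therefore stays at distance at least $1/4$ from the spectrum of $H_0$. It encloses exactly the levels with $\mathcal E_I=\mathcal E$.

Let $\Pi_0$ and $\Pi$ be the spectral projectors of $H_0$ and $H$ inside this circle. On the circle $A(H_0-\zeta)^{-1}A$ is uniformly bounded. Expanding the resolvent in $hA^{-1}BA^{-1}$ and integrating gives $\|A(\Pi-\Pi_0)A\|=O(h)$. Consequently

$$
\Pi_0\Pi\Pi_0=\Pi_0-\Pi_0(\Pi-\Pi_0)^2\Pi_0=\Pi_0+O(h^2).
$$

The map $W=\Pi\Pi_0(\Pi_0\Pi\Pi_0)^{-1/2}$ is unitary from the range of $\Pi_0$ onto that of $\Pi$. In the energy norm, $W=\Pi_0+X+O(h^2)$, where $X=(1-\Pi_0)\Pi\Pi_0=O(h)$. Since $\Pi_0H_0X=0$, Eqs. (S3) and (S4) yield

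$$
H_{\rm eff}\equiv W^\dagger HW=\Pi_0(H_0+hB)\Pi_0+O(h^2)=\text{const}+2hH_J+O\big((h+\gamma^{-1})^2\big).\tag{S6}
$$

The last step uses $4N/\gamma=2h\kappa$.

*Current at zero temperature.* The ground state of $H$ is $W|I_0\rangle$. In the energy norm,

$$
UW|I_0\rangle=W|I_0+\ell\rangle+O(h),
$$

where each $W$ belongs to the cluster of the state on which it acts. Because $e^{-iHt}W=We^{-iH_{\rm eff}t}$, the evolved state is $e^{-iH_{\rm eff}t}|I_0+\ell\rangle+O(h)$ in the energy norm, uniformly in $t$. By (S5), the remainder changes $\langle w\rangle$ by $O(h)$.

Dropping the last term of (S6) adds an error $O\big((h+\gamma^{-1})^2t\big)$, by Duhamel's formula. Substituting $t=s/2h$, $h=\lambda N/4$ and $1/\gamma=\kappa\lambda/8$ gives Eq. (5).

*Current at finite temperature.* Let $\beta=1/k_BT$. In each cluster,

$$
\Pi e^{-\beta H}=We^{-\beta H_{\rm eff}}W^\dagger=W\left[e^{-\beta\mathcal E}+o(1)\right]W^\dagger .
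$$

The preceding argument applies to every $W|I\rangle$. Any finite set of clusters therefore contributes the corresponding terms of Eq. (4) in the limit.

By (S5), an eigenstate of $H$ with energy $E_a$ contributes at most $C(1+E_a)^{1/2}e^{-\beta E_a}\le C'e^{-\beta E_a/2}$ to the unnormalized current, at any time. By the min-max principle, $E_a$ is at least the $a$th level of the ideal Bose gas without barrier. The tails of the current and of the partition function are thus small uniformly in $\gamma$, $h$ and $t$. This proves the convergence.

## II. Dual Josephson dynamics at zero temperature

*Unit circulation.* The two spins have $\nu=(N\mp1)/2$. Up to a constant, $H_J=S_x+u\,\sigma_1^z\sigma_2^z$ with $u=\kappa(1-N^{-2})/2$. The state remains symmetric under exchange of the spins, so $\langle w\rangle=\langle S_z\rangle$.

Let $|\pm\rangle=(|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle)/\sqrt2$. The state $|-\rangle$ is an eigenstate with energy $u$. On $|+\rangle$ and $(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)/\sqrt2$, the Hamiltonian is $\begin{pmatrix}u&1\\1&-u\end{pmatrix}$. Since $S_z=|+\rangle\langle-|+|-\rangle\langle+|$,

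$$
j(s)=\operatorname{Re}\left[e^{ius}\left(\cos\Omega s-i\frac u\Omega\sin\Omega s\right)\right],
$$

which is Eq. (6).

*Large circulation.* We use a Grönwall argument of the kind familiar from mean-field limits [22]. Define $\tilde{\mathbf S}=\sum_\nu(\nu/N)\boldsymbol\sigma_\nu$, so that $\tilde S_z=w$. The Heisenberg equation is

$$
\dot{\mathbf S}=\hat x\times\mathbf S+\kappa\{w,\hat z\times\tilde{\mathbf S}\}.
$$

Each component of $\mathbf S$ and $\tilde{\mathbf S}$ has norm $\ell$. Each component of their difference has norm $\sum_\nu|\nu/N-1/2|=\ell^2/N$. Hence $\mathbf R=\mathbf S/\ell$ satisfies, in operator norm,

$$
\dot{\mathbf R}=\hat x\times\mathbf R+\Lambda\{R_z,\hat z\times\mathbf R\}+O(\Lambda\ell/N).
$$

Let the unit vector $\mathbf r(s)$ solve $\dot{\mathbf r}=\hat x\times\mathbf r+2\Lambda r_z\,\hat z\times\mathbf r$ with $\mathbf r(0)=\hat z$. It conserves $r_x+\Lambda r_z^2=\Lambda$, and $\dot r_z=r_y$. Thus $z=r_z$ obeys

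$$
\dot z^2=(1-z^2)(1-\Lambda^2+\Lambda^2z^2),\qquad z(0)=1,\qquad\ddot z(0)=-1,
$$

and is the function given in Eq. (8).

Put $\boldsymbol\delta=\mathbf R-\mathbf r$ and $D=2+1/\ell-2\,\mathbf r\cdot\langle\mathbf R\rangle$. Since $\mathbf S^2\le\ell(\ell+1)$, we have $\langle\boldsymbol\delta^2\rangle\le D$. Also $D(0)=1/\ell$. The terms containing $\hat x$ cancel in the derivative, which leaves

$$
\dot D=-2\Lambda\big\langle\{\delta_z,\,(\mathbf r\times\hat z)\cdot\boldsymbol\delta\}\big\rangle+O(\Lambda\ell/N)\le2\Lambda D+C\Lambda\ell/N .
$$

Here we used $|\langle\{P,Q\}\rangle|\le\langle P^2+Q^2\rangle$ for self-adjoint $P,Q$, and the fact that $\mathbf r\times\hat z$ lies in the $xy$ plane with length at most $1$.

Integrating gives $D\le(1/\ell+C\ell/N)e^{2\Lambda s}$. Since $|j/\ell-z|\le\sqrt D+\ell/N$, Eq. (8) follows.

*Cutting the Hamiltonian at zero current.* The following construction is used at both zero and finite temperature. The Hamiltonian $H_J$ conserves the occupation of every doublet. Fix these occupations, which defines a block with $M\le N$ spins. Let $d=2\max_{\nu\in I}|\nu|/N$, so that one spin flip changes $w$ by at most $d$.

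Let $P_+$, $P_-$ and $P_b$ project on $w>0$, $w\le0$ and $|w|\le d$, respectively. Define

$$
V=P_+S_xP_-+P_-S_xP_+,\qquad H'=H_J-V .
$$

Then $H'$ commutes with $P_\pm$, while $V=VP_b$ and $\|V\|\le M/2$.

In the $\sigma^z$ basis, the entries of $S_x-V$ lie between $0$ and those of $S_x$. If $\psi=P_b\psi$, the vector $H'^{\,r-1}\psi$ is supported on $|w|\le rd$. Comparing components, we obtain for every integer $p\ge0$

$$
\|H'^{\,p}\psi\|\le\big\|(S_x+\kappa p^2d^2)^p\,|\psi|\big\| ,\tag{S7}
$$

where $|\psi|$ is the vector of the moduli of the components.

*Lifetime of the trapped current.* At $T=0$ we have $M=2\ell$ and $d<2$, and the initial state $\psi_0$ has all spins up. Let $\Lambda>1$, and let $G$ project on $H'\ge\ell(1+\Lambda)/2$. Choose $\varepsilon>0$ so small that

$$
q=\max\left\{\frac{2(1+4\Lambda\varepsilon^2)}{1+\Lambda},\ \frac{2(\sqrt{2\varepsilon}+4\Lambda\varepsilon)}{\Lambda-1}\right\}<1,
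$$

and set $p=\lfloor\varepsilon\ell\rfloor$.

First, states in the range of $G$ have little weight near $w=0$. Indeed, (S7) gives

$$
\|P_bG\|=\|GP_b\|\le\left[\frac{\ell+4\kappa p^2}{\ell(1+\Lambda)/2}\right]^p\le q^p .\tag{S8}
$$

Second, $\psi_0$ lies almost entirely in that range. On states with fewer than $p$ flipped spins, $0\le\kappa(\ell^2-w^2)\le4\Lambda p$. With $r$ flipped spins, the operators $S_\mp$ have squared norms $(r+1)(2\ell-r)$ and $r(2\ell-r+1)$. So $S_x$, and hence $S_x-V$, has norm at most $\sqrt{2\ell p}$ on those states.

Each application of $H'-\Lambda\ell$ flips at most one more spin. On the range of $1-G$ we have $|H'-\Lambda\ell|\ge\ell(\Lambda-1)/2$. Therefore

$$
\|(1-G)\psi_0\|\le\left[\frac{\sqrt{2\ell p}+4\Lambda p}{\ell(\Lambda-1)/2}\right]^p\le q^p .\tag{S9}
$$

Under $H'$, the vector $G\psi_0$ stays in the ranges of both $G$ and $P_+$. Duhamel's formula then gives

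$$
\|P_-e^{-iH_Js}\psi_0\|\le\|(1-G)\psi_0\|+s\|VG\|\le(1+\ell s)q^p .
$$

Energy conservation gives $\kappa\langle w^2\rangle=\kappa\ell^2-\langle S_x\rangle\ge\kappa\ell^2-\ell$. Since $|w|\le\ell$, we also have $w\ge w^2/\ell-2\ell P_-$. Combining these bounds,

$$
\frac{j(s)}\ell\ge1-\frac1\Lambda-2(1+\ell s)^2q^{2p}.
$$

This implies Eq. (9) for any $0<b<2\varepsilon\ln(1/q)$.

## III. Self-trapping by thermal fluctuations

*Removing the imprint.* Here $\beta=4/\theta N^2$. The state $\rho=\sum_I\rho_I|I\rangle\langle I|$ is proportional to the identity on each block, so it commutes with $H_J$ and with $S_x$. Let $\tau$ be the normalized trace on a block, and define

$$
\|O\|_\tau^2=\tau(O^\dagger O),\qquad\|O\|_\rho^2=\operatorname{Tr}\rho\,O^\dagger O .
$$

For block-diagonal $O$, the second quantity is the thermal average of the first.

Since $\mathcal E_{I-\ell}=\mathcal E_I-2N\ell w_I+N\ell^2$, the imprinted state is $\rho Y_\ell$, with $Y_\ell=e^{\beta N(2\ell w-\ell^2)}$. Normalization gives $\operatorname{Tr}\rho Y_\ell=1$ for every integer $\ell$. Moreover $Y_\ell^2=e^{2\beta N\ell^2}Y_{2\ell}$, so $\|Y_\ell-1\|^2_\rho=e^{2\beta N\ell^2}-1$. For any block-diagonal $O$ with $\operatorname{Tr}\rho\,O=0$, the Cauchy-Schwarz inequality now gives

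$$
|\operatorname{Tr}\rho Y_\ell\,O|^2\le\left(e^{8\ell^2/\theta N}-1\right)\|O\|_\rho^2 .\tag{S10}
$$

*Size of a spin flip.* If a level $|\nu|>N/2$ is occupied, one of the $N$ lowest levels is empty. Moving the particle to the first such level is an at most $N$-to-one map on configurations, and it lowers the energy by at least $\nu^2-N^2/4$. The occupation probability of $\nu$ is therefore at most $Ne^{-\beta(\nu^2-N^2/4)}$. This bound holds trivially for $|\nu|\le N/2$.

At fixed $\theta$ it follows that

$$
\big\langle e^{d^2/2\theta}\big\rangle_\rho\le Ne^{1/\theta}\sum_\nu e^{-\beta\nu^2/2}=O(N^2),\qquad\text{hence}\qquad\langle d^{2r}\rangle_\rho=O(\ln^rN)\tag{S11}
$$

for each fixed $r$.

*An almost conserved current.* We construct an operator that is close to $w$ and commutes with $H'$. In a given block, choose an integer $p\ge1$ and set

$$
a^2=e\left[\frac{\sqrt{pN/2}}\kappa+p^2d^2\right],\qquad Q=(P_+-P_-)\,f(H'/\kappa),\qquad f(x)=\begin{cases}\sqrt x,&x\ge a^2,\\0,&x<a^2.\end{cases}
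$$

To compare $Q$ with $w$, let $\Pi_x$ and $\Pi'_y$ be the spectral projectors of $H'/\kappa$ and $w^2$. The numbers $\tau(\Pi_x\Pi'_y)$ form a probability distribution. Denoting its averages by a bar,

$$
\|Q-w\|_\tau^2=\overline{(f(x)-\sqrt y)^2},\qquad\overline{(x-y)^2}=\frac{\|S_x-V\|^2_\tau}{\kappa^2}\le\frac N{4\kappa^2}.
$$

For real $x$ and $y\ge0$ we have $|f(x)-\sqrt y|\le a+|x-y|^{1/2}$. Hence

$$
\|Q-w\|_\tau\le a+\big(\sqrt N/2\kappa\big)^{1/2}\le2a .\tag{S12}
$$

Next we bound the rate of change of $Q$. In any $\sigma^z$ basis state, $S_x$ is distributed as half a sum of $M$ independent random signs. Its $2p$th moment is at most $(2p-1)!!\,(M/4)^p\le(pN/2)^p$. Equation (S7) and Minkowski's inequality then give

$$
\tau(P_bH'^{\,2p})\le\left(\sqrt{pN/2}+\kappa p^2d^2\right)^{2p}=(\kappa a^2/e)^{2p}.
$$

Since $f(x)^2\le a^2(x/a^2)^{2p}$ for all real $x$, this implies $\|P_bQ\|_\tau\le ae^{-p}$. Therefore

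$$
\|[H_J,Q]\|_\tau=\|[V,Q]\|_\tau\le2\|V\|\,\|P_bQ\|_\tau\le Nae^{-p}.\tag{S13}
$$

*Trapped regime.* Write $w(s)=e^{iH_Js}we^{-iH_Js}$. Equations (S12) and (S13) give $\|w(s)-w\|_\tau\le(4+Nse^{-p})a$. Averaging the square over blocks and using (S10), we obtain a bound valid for all $N$, $\theta$, $\kappa$ and $p$:

$$
|j(s)-\ell|^2\le e\left(e^{8\ell^2/\theta N}-1\right)\left(4+Nse^{-p}\right)^2\left[\frac{\sqrt{pN/2}}{\kappa}+p^2\langle d^2\rangle_\rho\right].\tag{S14}
$$

Take $\kappa=8N^{-\eta}$, $p=\lceil2N^b\rceil$ and $s\le\exp(N^b)$. By (S11), the right side is

$$
O\left(N^{\eta+(b-1)/2}+N^{2b-1}\ln N\right).
$$

It tends to zero for $0<b<\min(1/2,1-2\eta)$, which proves the first line of Eq. (10).

*Oscillating regime.* Under $S_x$ alone, $w$ evolves into $w^0(s)=w\cos s+\tilde S_y\sin s$. Its average in the imprinted state is $\ell\cos s$. Duhamel's formula gives $\|w(s)-w^0(s)\|_\tau\le\kappa s\,\|[w^2,\tilde S_y]\|_\tau$, where

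$$
[w^2,\tilde S_y]=-4i\sum_{\nu\ne\nu'}\frac{\nu'\nu^2}{N^3}\,\sigma^z_{\nu'}\sigma^x_\nu .
$$

These Pauli products are orthonormal for $\tau$, so the norm of the commutator is at most $Nd^3/2$. Equations (S10) and (S11) now give

$$
|j(s)-\ell\cos s|\le C_{\theta,\ell}\,\kappa s\sqrt N\,(\ln N)^{3/2},
$$

which is the second line of Eq. (10).

## IV. Weak barrier at arbitrary interaction strength

*Level crossings.* We show that, for all but finitely many $c>0$, the eigenspace of $H_0$ at energy $E_{I_0}+N\ell^2$ is spanned by $|I_0\pm\ell\rangle$.

Using the TG ground state as a trial function gives $E_{I_0}\le\mathcal E_{I_0}$. Since $|k_j-\nu_j|<N/2$, only finitely many sets $I$ can reach the energy in question for any $c$. For each such $I\ne I_0\pm\ell$, consider

$$
\Delta_I(c)=E_I-E_{I_0}-N\ell^2 .
$$

This function is real-analytic on $(0,\infty)$, and analytic in $1/c$ at infinity.

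It also extends analytically through $c=0$. The contact interaction is form-bounded by the kinetic energy with relative bound zero. So $H_0$ is a self-adjoint analytic family of type (B) with compact resolvent, and its eigenvalues can be labeled by countably many functions analytic on the whole real $c$ axis [21]. Each $E_I$ agrees with one of these functions at uncountably many points, and hence for all $c>0$.

Suppose $\Delta_I$ vanished identically. Equation (S3) would force $\mathcal E_I=\mathcal E_{I_0}+N\ell^2$ and $w_I=\pm\ell$. Then $\mathcal E_{I\mp\ell}=\mathcal E_{I_0}$, so $I=I_0\pm\ell$, which we excluded. The zeros of $\Delta_I$ therefore have no accumulation point in $[0,\infty]$, and are finite in number.

*Current.* Fix any coupling outside these zeros. The projection argument of Sec. I applies with small circles around $E_{I_0}$ and $E_{I_0}+N\ell^2$, and with constants that now depend on $\gamma$.

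Translation invariance gives $\langle I_0\pm\ell|B|I_0\pm\ell\rangle=N$. With a suitable relative phase of the two states, the first equality in (S6) becomes

$$
H_{\rm eff}=\text{const}+hF\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(h^2),\qquad w=\begin{pmatrix}\ell&0\\0&-\ell\end{pmatrix}.
$$

Thus $J(t)=\ell\cos(2hFt)+O(h+h^2t)$, which is Eq. (11).

Finally, the sets $I_0\pm\ell$ differ in at least two orbitals. The one-body operator $B$ does not connect them at $\gamma=\infty$, so $F=O(1/\gamma)$.
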